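\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Sdg}{\mathbf{S}_{\rm dg}}
\newcommand{\per}{\mathbf{per}}
\newcommand{\perdg}{\mathbf{per}_{\rm dg}}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}(\Lambda\mbox{-}{\rm Inj})}
\newcommand{\lmod}{\Lambda\mbox{-}{\rm mod}}
\newcommand{\tw}{\otimes_\tau}

\begin{document}
\title[The dg Leavitt algebra and singularity category]{The dg Leavitt algebra and the singularity category: a short proof}
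\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang proved that the dg singularity category of a finite dimensional quiver algebra is quasi-equivalent to the perfect dg derived category of a dg Leavitt path algebra. We give a short proof, in which the quasi-equivalence is the tensor product with an explicit dg bimodule. The main point is that the map from the dg tensor algebra to the dg Leavitt algebra has torsion kernel and cokernel, and that twisted tensor products with acyclic complexes do not see torsion. The same bimodule identifies the homotopy category of acyclic complexes of injective modules with the derived category of the dg Leavitt algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The background and main results}

Fix a finite dimensional algebra $\Lambda$ over a field $\K$. Dividing $\Db(\lmod)$ by the perfect complexes gives the \emph{singularity category} $\Dsg(\Lambda)$ of Buchweitz \cite{Buc} and Orlov \cite{Orl}. The corresponding dg quotient is the \emph{dg singularity category} $\Sdg(\Lambda)$. A large companion of both, studied by Krause \cite{Kra}, is the homotopy category $\Kac$ of acyclic complexes of injective modules.

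For algebras with radical square zero, Smith \cite{Smi} described $\Dsg(\Lambda)$, and Chen and Yang \cite{CY} described $\Kac$, by means of Leavitt path algebras. Chen and Wang \cite{CW1} removed the restriction on the radical. Let $\Lambda=\K Q/I$ with $Q$ a finite quiver and $I$ admissible. The \emph{radical quiver} $\widetilde Q$ has the vertices of $Q$, and its arrows form a basis of the radical of $\Lambda$. Deleting sinks until none is left produces a quiver $\widetilde Q^\circ$. The multiplication of $\Lambda$ defines a differential $\partial$ on the Leavitt path algebra $L(\widetilde Q^\circ)$; the formulas are recalled in Section~\ref{sec:quiver}. Our aim is a short proof of the following result, which is \cite[Theorem~A]{CW1}.

\begin{thmx}[Chen--Wang]\label{thmA}
For $\Lambda=\K Q/I$ as above, the dg categories $\Sdg(\Lambda)$ and $\perdg(L(\widetilde Q^\circ)_\partial)$ are quasi-equivalent, and there are triangle equivalences
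\[
\Dsg(\Lambda)\simeq \per(L(\widetilde Q^\circ)_\partial)
\quad\mbox{and}\quad
\Kac\simeq \mathbf{D}(L(\widetilde Q^\circ)_\partial).
\]
\end{thmx}

It costs nothing to work in the generality of \cite[Proposition~10.2]{CW1}. Thus we assume only that $\Lambda=E\oplus J$, where $J$ is the radical and $E$ is a semisimple subalgebra. Let $L$ be the dg Leavitt algebra of Definition~\ref{defn:L}, and let $\{\alpha,\alpha^*\}$ be a dual basis of the left $E$-module $J$. Consider the dg $L$-$\Lambda$-bimodule
\[
P=L\otimes_E\Lambda,\qquad
d(u\otimes a)=\partial u\otimes a+(-1)^{|u|}\sum_\alpha u\alpha^*\otimes\alpha a .
\]
Theorem~\ref{thmA} is a special case of the next statement, which also names the functors; see Theorems~\ref{thm:sg} and~\ref{thm:ac}.

\begin{thmx}\label{thmB}
Let $\Lambda=E\oplus J$, $L$ and $P$ be as above.
\begin{enumerate}
\item The dg functor $P\otimes_\Lambda-$ induces a quasi-equivalence $\Sdg(\Lambda)\to\perdg(L)$, and hence a triangle equivalence $\Dsg(\Lambda)\to\per(L)$.
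\item The functors $P\otimes_\Lambda-$ and $\Hom_L(P,-)$ induce quasi-inverse triangle equivalences between $\Kac$ and $\mathbf{D}(L)$.
\end{enumerate}
\end{thmx}

Here is the idea. Let $T$ be the dg tensor algebra generated by the $\alpha^*$. For a complex $X$ we have twisted tensor products $T\tw X$ and $L\tw X=P\otimes_\Lambda X$. The first computes $\mathrm{Ext}^*_\Lambda(E,X)$ when $X$ is bounded below, and the second kills perfect complexes. The key observation, Proposition~\ref{prop:key}, is that \emph{the two are quasi-isomorphic on every acyclic complex}. Now a bounded complex $X$, spliced with a projective resolution, gives an acyclic complex $Z$. This is the union of bounded complexes $X_p$ which differ from $X$ by perfect complexes, and we get
\begin{multline*}
\Hom_{\Dsg}(E,X)\simeq\varinjlim\Hom_{\Db}(E,X_p)\simeq H^0(T\tw Z)\\
\simeq H^0(L\tw Z)\simeq H^0(L\tw X).
\end{multline*}
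This is the full faithfulness in (1). For (2), the key observation is applied to acyclic complexes of injective modules.

We know of two earlier proofs of Theorem~\ref{thmA}. Chen and Wang develop a strict localization for dg categories, and apply it to a dg category built from the bar resolution and noncommutative differential forms. They then match an endomorphism algebra with $L$, using a description of $L$ as a colimit. The proof of Keller and Wang \cite{KW} is closer to ours; compare \cite[Subsection~10.2]{Boo}. It passes to the cobar construction by Koszul--Moore duality, in the form of a Quillen equivalence from \cite{LH}, and then to $L$ by the theory of derived localization in \cite{BCL}. Our functor is a covariant version of theirs. What is new here is the reason why it is an equivalence: Proposition~\ref{prop:key} replaces both localization theories. We need no model structures, no compact generation, and no basis or colimit description of $L$. Apart from textbook homological algebra, we quote only the basic properties of the dg quotient \cite{Dri}. The auxiliary results of \cite{CW1} on dg localization and the singular Yoneda category are neither used nor reproved.

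Several ingredients have a history. Twisted tensor products are due to Brown \cite{Bro}; see \cite{LH} for their role in Koszul duality. In the radical-square-zero case, Li \cite{Li1,Li2} constructed explicit complexes of the same kind as $P$, and the route through Koszul duality and universal localization appears in \cite{CY}. That a Leavitt path algebra is obtained from a path algebra by localizing away from torsion is known from \cite{AB,Smi,AS}; Proposition~\ref{prop:torsion} is an elementary form of this fact. Torsion over the Ext algebra also enters the comparison of absolute and stable cohomology in \cite{AV}.

\subsection{Conventions and structure}

From now on $\Lambda=E\oplus J$ is as above, and an unadorned $\otimes$ is taken over $E$. Since $E$ is semisimple, $\otimes$ is exact and acyclic complexes of $E$-modules are contractible. Modules are left modules unless stated otherwise, and $\lmod$ consists of the finite dimensional ones. We regard $E=\Lambda/J$ as a $\Lambda$-module, so that $\soc X=\{x\in X\mid Jx=0\}$ is identified with $\Hom_\Lambda(E,X)$. Differentials have degree one, and $\sigma_{\geq n}$, $\sigma_{<n}$ are the brutal truncations.

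For a dg algebra $L$, the homotopy category and the derived category of dg modules are written $\mathbf{K}(L)$ and $\mathbf{D}(L)$. The thick subcategory of $\mathbf{K}(L)$ generated by $L$ is $\per(L)$, and $\perdg(L)$ is the dg category of the dg modules belonging to it.

Section~\ref{sec:L} defines $L$ and compares it with $T$. Section~\ref{sec:tw} establishes three facts on twisted tensor products. The two parts of Theorem~\ref{thmB} are deduced from them in Sections~\ref{sec:sg} and~\ref{sec:ac}, and Theorem~\ref{thmA} follows in Section~\ref{sec:quiver}.

\section{The dg tensor and Leavitt algebras}\label{sec:L}

In this section, we recall the dg Leavitt algebra of \cite[Section~3]{CW1}, check that it is well defined, and prove the one property of it that we need beyond its relations.

Let $V=\Hom_E(J,E)$ be the dual of the left $E$-module $J$. It is a $\Lambda$-$E$-bimodule with $(a\cdot f)(x)=f(xa)$ and $(fb)(x)=f(x)b$. Choose a finite dual basis, that is, elements $\alpha\in J$ and $\alpha^*\in V$ with
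\begin{equation}\label{eq:dual}
x=\sum_\alpha\alpha^*(x)\alpha
\quad\mbox{and}\quad
f=\sum_\alpha\alpha^*f(\alpha)
\qquad(x\in J,\ f\in V).
\end{equation}
The letters $\alpha,\beta,\gamma$ always run through this family. The element $c=\sum\alpha^*\otimes\alpha$ corresponds to the identity under the bimodule isomorphism $V\otimes J\simeq\Hom_E(J,J)$. Hence $bc=cb$ for all $b\in E$.

Let $[J]=\{[x]\mid x\in J\}$ be a copy of the $\Lambda$-$E$-bimodule $J$, so that $a\cdot[x]=[ax]$. Place $V$ in degree $1$ and $[J]$ in degree $-1$, and form the graded tensor algebras
\[
T=T_E(V)=\bigoplus_{n\geq0}T^n\quad\subseteq\quad U=T_E(V\oplus[J]).
\]
Let $\mathfrak a$ be the ideal of $U$ generated by the elements
\begin{equation}\label{eq:rel}
[x]f-f(x)\quad(x\in J,\ f\in V)
\qquad\mbox{and}\qquad
1-\sum_\alpha\alpha^*[\alpha].
\end{equation}
Since $c$ commutes with $E$, the formula
\begin{equation}\label{eq:diff}
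\partial w=\sum_\alpha\alpha^*(\alpha\cdot w)\qquad(w\in V\oplus[J])
\end{equation}
defines a map of $E$-$E$-bimodules. It extends uniquely to a graded derivation $\partial$ of $U$ of degree one that vanishes on $E$, and $\partial(T)\subseteq T$. By \eqref{eq:dual} we have $\partial f=\sum\alpha^*\beta^*f(\beta\alpha)$ for $f\in V$. Using \eqref{eq:dual} once more, we obtain the identity
\begin{equation}\label{eq:MC}
\sum_\gamma\partial(\gamma^*)\otimes\gamma=\sum_{\alpha,\beta}\alpha^*\beta^*\otimes\beta\alpha
\qquad\mbox{in } T^2\otimes J.
\end{equation}

\begin{lem}
We have $\partial^2=0$ and $\partial(\mathfrak a)\subseteq\mathfrak a$.
\end{lem}

\begin{proof}
For $w\in V\oplus[J]$, the identity \eqref{eq:MC} gives
\[
\partial^2w=\sum\partial(\gamma^*)(\gamma\cdot w)-\sum\alpha^*\beta^*(\beta\alpha\cdot w)=0.
\]
As $\partial^2$ is a derivation, it vanishes. In the same way,
$\partial(\sum\alpha^*[\alpha])=\sum\partial(\gamma^*)[\gamma]-\sum\alpha^*\beta^*[\beta\alpha]=0$. Finally, modulo $\mathfrak a$,
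\[
\partial([x]f)=\sum\alpha^*[\alpha x]f-\sum[x]\alpha^*(\alpha\cdot f)
\equiv\sum\alpha^*f(\alpha x)-\sum\alpha^*(x)(\alpha\cdot f),
\]
and both sums on the right equal $x\cdot f$ by \eqref{eq:dual}.
\end{proof}

\begin{defn}\label{defn:L}
The \emph{dg Leavitt algebra} of $\Lambda$ is $L=(U/\mathfrak a,\partial)$. We write $\iota\colon T\to L$ for the natural homomorphism of dg algebras.
\end{defn}

Call a right dg $T$-module $N$ \emph{torsion} if each $u\in N$ satisfies $uT^n=0$ for $n\gg0$.

\begin{prop}\label{prop:torsion}
The kernel and the cokernel of $\iota$ are torsion right dg $T$-modules.
\end{prop}

\begin{proof}
The first relation in \eqref{eq:rel} gives $[x]\,\iota(T^n)\subseteq\iota(T^{n-1})$ for $n\geq1$. So if $u\in L$ is a product of generators, $m$ of which lie in $[J]$, then $u\,\iota(T^n)\subseteq\iota(T)$ for $n\geq m$. Such products span $L$, and hence the cokernel is torsion.

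For the kernel we use the Fock representation; compare \cite{Pim,CO}. Let $U$ act on $T$ from the left as follows: $E$ and $V$ act by multiplication, while $[x]$ kills $T^0$ and sends $ft$ to $f(x)t$ for $f\in V$ and $t\in T$. These operators are compatible with the $E$-$E$-bimodule structures, so they do define an action of the tensor algebra $U$. The elements $[x]f-f(x)$ act as zero. By \eqref{eq:dual}, the element $1-\sum\alpha^*[\alpha]$ kills $T^n$ for $n\geq1$. Since the action is graded, every element of $\mathfrak a$ kills $T^n$ for $n\gg0$. An element $t$ of $\ker\iota=T\cap\mathfrak a$ acts by left multiplication, so $tT^n=0$ for $n\gg0$.
\end{proof}

\section{Twisted tensor products}\label{sec:tw}

In this section, we compute three twisted tensor products.

For a right dg $T$-module $N$ and a complex $X$ of $\Lambda$-modules, let $N\tw X$ be the graded space $N\otimes X$ with differential $d=d_0+\tau$. Here $d_0$ is the usual differential of the tensor product, and
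\[
\tau(u\otimes x)=(-1)^{|u|}\sum_\alpha u\alpha^*\otimes\alpha x .
\]
The map $\tau$ is well defined because $c$ commutes with $E$. We have
\[
(d_0\tau+\tau d_0)(u\otimes x)=\sum u\,\partial(\gamma^*)\otimes\gamma x,
\qquad
\tau^2(u\otimes x)=-\sum u\alpha^*\beta^*\otimes\beta\alpha x,
\]
so $d^2=0$ by \eqref{eq:MC}. The construction is exact and commutes with directed unions in each variable, and $N\tw E=N$. Moreover $N\tw X=(N\tw\Lambda)\otimes_\Lambda X$, so it is a dg functor in $X$.

Taking $N=L$, we get the dg $L$-$\Lambda$-bimodule $P=L\tw\Lambda$ and the dg functor
\[
F=L\tw-=P\otimes_\Lambda-
\]
from complexes of $\Lambda$-modules to dg $L$-modules. It satisfies $F(E)=L$.

\begin{lem}\label{lem:P}
The dg $L$-module $F(\Lambda)=P$ is contractible.
\end{lem}

\begin{proof}
As a graded module, $P=L\oplus(L\otimes J)$. The second summand is a dg submodule, and the component of $d$ from the first summand to the second is $u\mapsto(-1)^{|u|}\sum u\alpha^*\otimes\alpha$. By \eqref{eq:rel} and \eqref{eq:dual}, this map is bijective, with inverse $u\otimes x\mapsto(-1)^{|u|+1}u[x]$. Thus $P$ is the cone of an isomorphism of dg $L$-modules.
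\end{proof}

The next lemma is the familiar fact that $T\tw-$ computes $\mathrm{Ext}^*_\Lambda(E,-)$. It has a parallel proof.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item For any complex $Y$ of injective $\Lambda$-modules, the map $\soc Y\to T\tw Y$, $y\mapsto1\otimes y$, is a quasi-isomorphism.
\item The assignment $X\mapsto H^0(T\tw X)$ is a functor on $\mathbf{D}^+=\mathbf{D}^+(\Lambda\mbox{-}{\rm Mod})$. There is a natural isomorphism
\[
\Hom_{\mathbf{D}^+}(E,X)\longrightarrow H^0(T\tw X),
\]
which for $X=E$ sends the identity to the class of $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) First let $Y$ be a single injective module. It is a summand of $\Hom_E(\Lambda,W)$ for some $E$-module $W$, so we may assume that $Y=\Hom_E(\Lambda,W)$. As an $E$-module, $Y=W\oplus\Hom_E(J,W)$, where $W=\soc Y$. Therefore
\[
(T\tw Y)/W=(T^{\geq1}\otimes W)\oplus(T\otimes\Hom_E(J,W)).
\]
The first summand is a subcomplex, and the component of $d$ from the second summand to the first is $t\otimes g\mapsto(-1)^{|t|}\sum t\alpha^*\otimes g(\alpha)$. This map is bijective, since $\Hom_E(J,W)\simeq V\otimes W$ and $T\otimes V=T^{\geq1}$. So $(T\tw Y)/W$ is the cone of an isomorphism, and is acyclic.

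If $Y$ is a bounded below complex, then $(T\tw Y)/\soc Y$ is the total complex of a double complex with finite diagonals, whose rows $(T\tw Y^q)/\soc Y^q$ are acyclic. Hence it is acyclic. An arbitrary $Y$ is the union of its subcomplexes $\sigma_{\geq -p}Y$, and cohomology commutes with directed unions.

(2) If $X$ is bounded below and acyclic, then the double complex $(T^p\otimes X^q)$ has finite diagonals and acyclic columns $T^p\otimes X$. So $T\tw X$ is acyclic, and $H^0(T\tw-)$ descends to $\mathbf{D}^+$. By the Yoneda lemma, the class of $1\in T=T\tw E$ defines the natural map. To see that it is bijective, we may assume that $X$ is a bounded below complex of injective modules. Then it is $H^0$ of the map in (1).
\end{proof}

We come to the key observation. Note that no boundedness is assumed.

\begin{prop}\label{prop:key}
For any acyclic complex $Z$ of $\Lambda$-modules, the map $\iota\otimes1\colon T\tw Z\to L\tw Z$ is a quasi-isomorphism.
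\end{prop}

\begin{proof}
By Proposition~\ref{prop:torsion} and the exactness of $-\tw Z$, it is enough to show that $N\tw Z$ is acyclic whenever $N$ is torsion. Put $N_k=\{u\in N\mid uT^k=0\}$. Then
\[
0=N_0\subseteq N_1\subseteq\cdots,\qquad N=\bigcup_kN_k,\qquad N_kV\subseteq N_{k-1}.
\]
Each $N_k$ is a dg submodule: for homogeneous $u\in N_k$ and $t\in T^k$, we have $(du)t=d(ut)-(-1)^{|u|}u\,\partial t=0$. Since $V$ acts as zero on $N_k/N_{k-1}$, the complex $(N_k/N_{k-1})\tw Z$ is an ordinary tensor product of complexes over $E$. It is acyclic, because $Z$ is contractible over $E$. By induction every $N_k\tw Z$ is acyclic, and so is their union $N\tw Z$.
\end{proof}

\section{The dg singularity category}\label{sec:sg}

In this section, we prove Theorem~\ref{thmB}(1). We abbreviate $\Db=\Db(\lmod)$ and $\Dsg=\Dsg(\Lambda)$.

\subsection{Standard facts}

We use the following from \cite[Subsection~3.1 and Theorem~3.4]{Dri}. Let $\mathcal C$ be a small dg category over a field and $\mathcal N$ a full dg subcategory. The dg quotient $\mathcal C/\mathcal N$ is obtained by freely adjoining a contracting homotopy for each object of $\mathcal N$. In particular, a dg functor on $\mathcal C$ extends to $\mathcal C/\mathcal N$ if it sends these objects to contractible ones. If $\mathcal C$ and $\mathcal N$ are pretriangulated, then so is $\mathcal C/\mathcal N$, and $H^0(\mathcal C/\mathcal N)$ is the Verdier quotient $H^0(\mathcal C)/H^0(\mathcal N)$.

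By definition, $\Sdg(\Lambda)$ arises from the dg category $C^b_{\rm dg}(\lmod)$ of bounded complexes by two such quotients, first by the acyclic complexes and then by the perfect ones. Thus it is pretriangulated, with $H^0(\Sdg(\Lambda))=\Dsg$.

Let $X$ be a bounded complex in $\lmod$. Choose a quasi-isomorphism $R\to X$, where $R$ is a bounded above complex of finitely generated projective modules, and set
\begin{equation}\label{eq:Xp}
X_p=\mathrm{Cone}(\sigma_{\geq-p}R\to X),\qquad Z=\mathrm{Cone}(R\to X).
\end{equation}
Then $X\subseteq X_0\subseteq X_1\subseteq\cdots$ is a chain of bounded complexes whose union is the acyclic complex $Z$. The quotients $X_p/X$ are perfect, so all these inclusions are invertible in $\Dsg$.

Both parts of the next lemma are known; see \cite{Buc,KV} and \cite[Section~2]{CW2} for (1), and \cite{Che} for (2). We include the proofs.

\begin{lem}\label{lem:sg}
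\begin{enumerate}
\item For each $A\in\Db$, the natural map
\[
\varinjlim\Hom_{\Db}(A,X_p)\longrightarrow\varinjlim\Hom_{\Dsg}(A,X_p)=\Hom_{\Dsg}(A,X)
\]
is bijective.
\item Idempotents split in $\Dsg$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The left hand side is a cohomological functor $H(A)$ of $A$, and $H(\Sigma^n\Lambda)=H^{-n}(Z)=0$ for all $n$. So $H$ vanishes on perfect complexes, and inverts every morphism $s\colon A'\to A$ with perfect cone. A morphism $A\to X$ in $\Dsg$ has the form $fs^{-1}$ for such an $s$. In $H(A')$ we have $f=gs$ for some $g\in H(A)$, which proves surjectivity. If $g\colon A\to X_p$ vanishes in $\Dsg$, then $gs=0$ in $\Db$ for some such $s$, and therefore $g=0$ in $H(A)$.

(2) Let $e$ be an idempotent endomorphism of $X$ in $\Dsg$. By (1), for $p\gg0$ we have $e=j^{-1}g$, where $j\colon X\to X_p$ is the inclusion and $g\colon X\to X_p$ is a morphism in $\Db$. Since $X_p$ is quasi-isomorphic to $\sigma_{<-p}R$, we have $\Hom_{\Db}(\sigma_{\geq-p}R,X_p)=0$. Hence $g=hj$ for an endomorphism $h$ of $X_p$ in $\Db$, and $h=jej^{-1}$ in $\Dsg$.

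For $p\gg0$, the complex $X_p$ is isomorphic in $\Db$ to a shift of a module $M$, so $h$ is given by an endomorphism of $M$. By Fitting's lemma, $M=M_0\oplus M_1$ with $h$ nilpotent on $M_0$ and invertible on $M_1$. In $\Dsg$ the morphism $h$ is idempotent, so there it is zero on $M_0$ and the identity on $M_1$. Thus $e$ splits.
\end{proof}

\subsection{The quasi-equivalence}

\begin{thm}\label{thm:sg}
The dg functor $F$ induces a quasi-equivalence $\Sdg(\Lambda)\to\perdg(L)$.
\end{thm}

\begin{proof}
\emph{Step 1: the induced functor.} A short exact sequence of complexes splits over $E$ in each degree. So $F$ sends it to a sequence that splits as a sequence of graded $L$-modules, and hence to an exact triangle in $\mathbf{K}(L)$.

Let $X$ be a bounded complex in $\lmod$. It has a finite filtration whose factors are shifts of summands of $E$. Since $F(E)=L$, the dg module $F(X)$ lies in $\per(L)$. If $X$ is acyclic, it has a finite filtration with contractible factors, so $F(X)$ is contractible. Thus $F$ induces a triangle functor $\Db\to\per(L)$. By Lemma~\ref{lem:P}, this functor kills $\Lambda$, and hence all perfect complexes. Consequently $F$ extends to a dg functor $\Sdg(\Lambda)\to\perdg(L)$, whose $H^0$ is the induced triangle functor
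\[
\overline F\colon\Dsg\longrightarrow\per(L).
\]
Both dg categories are pretriangulated, so it remains to show that $\overline F$ is an equivalence.

\emph{Step 2: full faithfulness.} As $E$ generates $\Dsg$ as a thick subcategory, by the five lemma it suffices to prove that
\[
\eta_X\colon\Hom_{\Dsg}(E,X)\stackrel{\overline F}\longrightarrow\Hom_{\mathbf{K}(L)}(L,FX)=H^0(L\tw X)
\]
is bijective for every bounded complex $X$. Consider the square
\[
\begin{CD}
\Hom_{\Db}(E,X) @>>> H^0(T\tw X)\\
@VVV @VV{\iota\otimes1}V\\
\Hom_{\Dsg}(E,X) @>{\eta_X}>> H^0(L\tw X),
\end{CD}
\]
whose top map is the isomorphism of Lemma~\ref{lem:T}(2). It commutes by the Yoneda lemma: both composites are natural in $X\in\Db$, and both send the identity of $E$ to the class of $1$.

Write this square for each complex $X_p$ of \eqref{eq:Xp}, and take the colimit over $p$. The top map remains bijective. The left map becomes bijective by Lemma~\ref{lem:sg}(1). The right map becomes $H^0(T\tw Z)\to H^0(L\tw Z)$, which is bijective by Proposition~\ref{prop:key}. Hence $\varinjlim\eta_{X_p}$ is bijective. But the inclusions $X\subseteq X_0\subseteq X_1\subseteq\cdots$ are invertible in $\Dsg$, so $\varinjlim\eta_{X_p}$ is isomorphic to $\eta_X$.

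\emph{Step 3: density.} By Step 2, the essential image of $\overline F$ is a triangulated subcategory of $\per(L)$. It contains $L$, and it is closed under summands by Lemma~\ref{lem:sg}(2). So it is all of $\per(L)$.
\end{proof}

\section{Acyclic complexes of injective modules}\label{sec:ac}

In this section, we prove Theorem~\ref{thmB}(2). The argument is independent of Section~\ref{sec:sg}. We begin with a standard fact.

\begin{lem}\label{lem:soc}
Let $\phi$ be a cochain map between complexes of injective $\Lambda$-modules. If $\soc\phi$ is a quasi-isomorphism, then $\phi$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $Y$ be the cone of $\phi$, so that $\Hom_\Lambda(E,Y)=\soc Y$ is acyclic. Then $\Hom_\Lambda(X,Y)$ is acyclic for every semisimple module $X$. The same follows for every module $X$, because $\Hom_\Lambda(-,Y)$ is exact and the filtration $(J^kX)$ is finite. Take for $X$ the module $Z^n(Y)$ of cocycles. Its inclusion into $Y^n$ is then a coboundary, which means that $d\colon Y^{n-1}\to Z^n(Y)$ is a split epimorphism. As this holds for all $n$, the complex $Y$ is contractible.
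\end{proof}

The dg functor $F=P\otimes_\Lambda-$ has the right adjoint $G=\Hom_L(P,-)$.

\begin{thm}\label{thm:ac}
The functors $F$ and $G$ induce quasi-inverse triangle equivalences between $\Kac$ and $\mathbf{D}(L)$.
\end{thm}

\begin{proof}
Let $M$ be a dg $L$-module. The components $G(M)^n\simeq\Hom_E(\Lambda,M^n)$ are injective $\Lambda$-modules, and $G(M)$ is acyclic by Lemma~\ref{lem:P}. Adjunction gives a natural isomorphism of complexes
\begin{equation}\label{eq:socG}
\soc G(M)=\Hom_\Lambda(E,GM)\simeq\Hom_L(FE,M)=M,
\end{equation}
which is evaluation at $1\otimes1\in P$. By Lemma~\ref{lem:soc}, $G$ therefore sends quasi-isomorphisms to homotopy equivalences. So we have triangle functors $G\colon\mathbf{D}(L)\to\Kac$ and $F\colon\Kac\to\mathbf{D}(L)$. We show that the unit and the counit are invertible in these categories.

For an acyclic complex $Y$ of injective modules, the map
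\[
\kappa_Y\colon\soc Y\longrightarrow T\tw Y\longrightarrow L\tw Y=F(Y),\qquad y\mapsto1\otimes y,
\]
is a quasi-isomorphism by Lemma~\ref{lem:T}(1) and Proposition~\ref{prop:key}. Under \eqref{eq:socG}, the unit $Y\to GF(Y)$ restricts on socles to $\kappa_Y$. Hence the unit is a homotopy equivalence by Lemma~\ref{lem:soc}. On the other hand, the composite of $\kappa_{G(M)}$ with the counit $FG(M)\to M$ is the isomorphism \eqref{eq:socG}. Hence the counit is a quasi-isomorphism.
\end{proof}

\section{The quiver case}\label{sec:quiver}

It remains to write out $L$ for $\Lambda=\K Q/I$; compare \cite[Section~4]{CW1}. Here $E=\bigoplus_{i\in Q_0}\K e_i$, and paths are composed from right to left. The arrows from $i$ to $j$ in the radical quiver $\widetilde Q$ are the elements of a chosen basis of $e_jJe_i$; this quiver goes back to \cite{Sch}. For an arrow $\alpha\colon s(\alpha)\to t(\alpha)$, define $\alpha^*\in V$ by $\alpha^*(\beta)=\delta_{\alpha,\beta}e_{t(\alpha)}$. This gives a dual basis. Define scalars by the equations $\beta\alpha=\sum_\gamma\lambda_{\beta\alpha,\gamma}\,\gamma$ in $\Lambda$.

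\begin{proof}[Proof of Theorem~\ref{thmA}]
The algebra $U$ is the path algebra of the double quiver of $\widetilde Q$, with arrows $[\alpha]$ of degree $-1$ and opposite arrows $\alpha^*$ of degree $1$. The relations \eqref{eq:rel} become
\[
[\alpha]\beta^*=\delta_{\alpha,\beta}e_{t(\alpha)}
\qquad\mbox{and}\qquad
e_i=\sum_{s(\alpha)=i}\alpha^*[\alpha]\quad\mbox{for every vertex } i.
\]
If $i$ is a sink, the second relation says that $e_i=0$. Then $[\alpha]=0=\alpha^*$ for all arrows $\alpha$ ending at $i$. Deleting $i$ and these arrows leaves a presentation of the same form for the smaller quiver. After finitely many deletions we reach $\widetilde Q^\circ$, for which the displayed relations are the Cuntz--Krieger relations defining the Leavitt path algebra $L(\widetilde Q^\circ)$. The differential \eqref{eq:diff} reads
\[
\partial\gamma^*=\sum_{\alpha,\beta}\lambda_{\beta\alpha,\gamma}\,\alpha^*\beta^*,
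\qquad
\partial[\alpha]=\sum_{\beta,\gamma}\lambda_{\beta\alpha,\gamma}\,\beta^*[\gamma],
\]
where terms containing a deleted arrow are zero. These are the formulas that define the dg Leavitt path algebra $L(\widetilde Q^\circ)_\partial$. So $L=L(\widetilde Q^\circ)_\partial$, and Theorem~\ref{thmA} follows from Theorems~\ref{thm:sg} and~\ref{thm:ac}.
\end{proof}

\end{document}
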